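\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Sharp Low Regularity Bounds for the Benjamin--Ono Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
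We determine how much a negative Sobolev or Besov norm can change under the Benjamin--Ono flow on the line and on the circle. For $-\frac12<s<0$, data of size $R\geq1$ in $H^s$ stay of size $O(R^{1/(1+s)})$, and this is attained; the exponent known before was $1/(1+2s)$. We also construct a conserved quantity comparable, for data of every size, to $\inf\{\|u\|_{H^s}^2+\|v\|_{L^{2+2s}}^{2+2s}:q=u+v\}$. At $s=-\frac12$ we find the logarithmic threshold for a priori bounds on the line. The bounds come from the argument of the perturbation determinant, which we show to be coercive without any smallness assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of real-valued solutions of the Benjamin--Ono equation
\begin{equation}\label{BO}\tag{BO}
\frac{d}{dt}q=-Hq''+2qq',\qquad \widehat{Hf}(\xi)=-i\sgn(\xi)\hat f(\xi),
\end{equation}
posed on $\bbR$ or on $\bbR/\bbZ$. This completely integrable model of internal waves is globally well-posed in $H^s$ for every $s>-\frac12$. That was proved on the circle by G\'erard, Kappeler, and Topalov \cite{GKT}, and in both geometries by Killip, Laurens, and Vi\c{s}an \cite{KLV}. The index $-\frac12$ is critical for the scaling
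\begin{equation}\label{scaling}
q\mapsto \nu q(\nu^2t,\nu x).
\end{equation}
On the circle, well-posedness fails in $H^{-1/2}$ \cite{GKT}, but holds in a logarithmically smaller space \cite{GT}.

The first a priori bounds at negative regularity are due to Talbut \cite{T}, who adapted the method of Killip, Vi\c{s}an, and Zhang \cite{KVZ} to control the Besov norms $B^{s,2}_r$ for $-\frac12<s<0$. With the improved lower bound of \cite[Theorem 1.2]{KLV}, the Sobolev case reads
\begin{equation}\label{old}
\min\{R,R^{1+2s}\}\lesssim_s\|q(t)\|_{H^s}\lesssim_s\max\{R,R^{\frac1{1+2s}}\},\qquad R=\|q(0)\|_{H^s}.
\end{equation}
The same exponents were obtained for the Intermediate Long Wave equation in \cite{HKV}, and they are the best we know of. The upper one diverges as $s\downarrow-\frac12$. Our main result gives the true exponent, which is always less than $2$. It also identifies a functional that is preserved up to a constant factor however large the solution is, namely
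\[
\cN_s(q):=\inf\big\{\|u\|_{H^s}^2+\|v\|_{L^{2+2s}}^{2+2s}\ :\ q=u+v\big\}.
\]

\begin{theorem*}
Let $q$ solve \eqref{BO} on the line or the circle, let $-\frac12<s<0$ and $1\leq r\leq\infty$, and put $R=\|q(0)\|_{B^{s,2}_r}$. Then for all $t\in\bbR$,
\begin{equation}\label{new}
\min\{R,R^{1+s}\}\lesssim_s\|q(t)\|_{B^{s,2}_r}\lesssim_s\max\{R,R^{\frac1{1+s}}\}.
\end{equation}
In both geometries and for all such $s$ and $r$, each inequality is attained up to a constant by smooth solutions with arbitrarily large $R$. Moreover, if $q(0)\in H^s$, then
\begin{equation}\label{modular}
\cN_s(q(t))\sim_s\cN_s(q(0))\qquad\text{for all }t\in\bbR.
\end{equation}
\end{theorem*}

This combines Theorems \ref{besov}, \ref{equivalence}, and \ref{example}. The case $r=2$ is that of $H^s$. The method also reaches beyond every $H^s$ with $s>-\frac12$. Let
\[
\|f\|_{X^\gamma}^2=\int\frac{\log^\gamma(2+|\xi|)}{1+|\xi|}|\hat f(\xi)|^2\,d\xi,
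\]
so that $X^0=H^{-1/2}$ and $X^1$ is the space studied in \cite{GT}.

\begin{theorem*}
For $\gamma>1$, solutions on the line or the circle obey
\begin{equation}\label{logbound}
\sup_{t\in\bbR}\|q(t)\|_{X^\gamma}\lesssim_\gamma R+R^{\max\{2,\frac{\gamma+1}{\gamma-1}\}},\qquad R=\|q(0)\|_{X^\gamma}.
\end{equation}
On the line, this exponent cannot be lowered, and for $0\leq\gamma\leq1$ there is a set of Schwartz data, bounded in $X^\gamma$, whose orbits form an unbounded set. Also on the line, norm inflation occurs in $B^{-1/2,2}_r$ for every $1\leq r\leq\infty$.
\end{theorem*}

See Theorems \ref{log} and \ref{endpoint}. The counterexamples in Theorem \ref{endpoint} use the soliton resolution theorem of Gassot, G\'erard, and Miller \cite{GGM}; nothing else in the paper depends on it.

We now describe the method. Let $L^2_+$ be the space of $L^2$ functions with frequencies in $[0,\infty)$, let $C_+$ be the orthogonal projection onto it, and let $D=-i\partial_x$. The Lax operator of \eqref{BO} is $L_q=D-C_+qC_+$, acting on $L^2_+$. The conserved quantity of \cite{T} is the renormalized logarithm of its perturbation determinant,
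\begin{equation}\label{series}
\alpha(\kappa;q)=\sum_{n\geq2}\frac1n\tr\{A(\kappa;q)^n\},\qquad A(\kappa;q)=(D+\kappa)^{-1/2}C_+qC_+(D+\kappa)^{-1/2}.
\end{equation}
To make the series converge one takes $\kappa\gtrsim R^{2/(1+2s)}$. All lower frequencies are then lumped together, and this causes the loss in \eqref{old}.

We keep the same function $\alpha$ but evaluate it off the real axis, and we use only its imaginary part:
\begin{equation}\label{Theta}
\Theta_\kappa(q):=\frac1\kappa\int_0^\kappa\im\alpha(a-i\kappa;q)\,da.
\end{equation}
Write $F_\kappa$ for the Fej\'er mean, whose symbol is $(1-|\xi|/\kappa)_+$. In section 2 we prove that $\Theta_\kappa$ is conserved and that
\begin{equation}\label{sandwich}
\int\frac{|F_\kappa q|^2}{\kappa+|F_\kappa q|}\,dx\ \lesssim\ \Theta_\kappa(q)\ \lesssim\ W_\kappa(q):=\int\frac{\log(2+|\xi|/\kappa)}{\kappa+|\xi|}|\hat q(\xi)|^2\,d\xi .
\end{equation}
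The constants are absolute, and no relation between $\kappa$ and $q$ is required. The lower bound is the main step. Section 3 derives the a priori bounds, and section 4 contains the examples.

The lower bound rests on the fact that the compression of $L_q$ to frequencies $\geq\kappa$ is unitarily equivalent to $L_q+\kappa$. On the circle this shift relation is central to the spectral analysis of G\'erard--Kappeler \cite{GK} and Moll \cite{M}. We combine it with two classical tools: the positivity of second-order remainders of convex trace functions (compare \cite{Ko,FLLS}) and Berezin's inequality \cite{B}. The argument of a perturbation determinant was used earlier to control large solutions of the derivative NLS \cite{BP,HKV2}.

\subsection{Notation and Preliminaries}

Implicit constants are absolute unless a subscript shows otherwise; within proofs they may also depend on $s$ or $\gamma$. The Fourier transform is normalized to be unitary. On the circle, frequencies lie in $2\pi\bbZ$ and $\int d\xi$ means a sum. We write $\bbD=\{2\pi,4\pi,8\pi,\ldots\}$ and
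\[
\|f\|_{B^{s,2}_r}=\Big\|N^s\|\hat f\|_{L^2(|\xi|\leq N/2)}\Big\|_{\ell^r(N\in\bbD)} .
\]
For $s<0$ this is equivalent to the usual definition by dyadic shells.

A \emph{smooth solution} is one with data in $H^\infty$. A \emph{solution} is one given by the flow of \cite[Theorem 1.1]{KLV}, which is continuous on $H^\sigma$ for each $\sigma>-\frac12$. It suffices to prove our estimates for smooth solutions. Indeed, the upper bounds in \eqref{new} and \eqref{logbound} then extend by truncating the data in frequency and applying Fatou's lemma. The functional $\cN_s$ is convex and at most $\|\cdot\|_{H^s}^2$, hence continuous on $H^s$, so \eqref{modular} extends too.

We write $\I_p$ for the Schatten classes and $\sigma_j(A)$ for singular values; the standard facts about them used below are in \cite{S}. For $M\in2\pi\bbN$, let $\Pi_M$ project onto frequencies in $[0,M)$. On its range we put $D_M=D\Pi_M$, $V_M=\Pi_Mq\Pi_M$, and $A_M=\Pi_MA\Pi_M$.

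Integrating the squared Fourier kernel, as in \cite[Theorem 2.1]{T}, gives
\begin{equation}\label{HS}
\|A(\kappa;q)\|_{\I_2}^2\sim\int\!\!\int_{\eta\geq0}\frac{|\hat q(\xi)|^2\,d\eta\,d\xi}{(\kappa+\eta)(\kappa+\eta+|\xi|)}\sim W_\kappa(q)\lesssim\kappa^{-1}\|q\|_{L^2}^2\qquad(\kappa\geq1).
\end{equation}
We also need the following consequence of \cite[Theorem 2.2]{T} and the conservation of the $L^2$ norm.

\begin{lemma}[Talbut]\label{talbut}
Let $q$ be a smooth solution, with mean zero in the periodic case. There is $\kappa_0$ such that for every $\kappa\geq\kappa_0$ the series $\alpha(\kappa;q(t))$ converges and does not depend on $t$.
\end{lemma}

In \cite{T} the zero mode is left out of the periodic Hardy space. Conjugation by $e^{2\pi ix}$ shows that this only shifts $\kappa$ by $2\pi$.

\section{The Argument of the Perturbation Determinant}

We begin by continuing \eqref{series} analytically. Let $\cU$ be the open set of $A\in\I_2$ with no eigenvalue in $[1,\infty)$. For $A\in\cU$ with eigenvalues $\mu_j$, set
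\begin{equation}\label{ell}
\ell(A):=\int_0^1\tau\tr\{A^2(1-\tau A)^{-1}\}\,d\tau=-\sum_j\big[\log(1-\mu_j)+\mu_j\big].
\end{equation}
The logarithm is the principal one, and the equality follows from Lidskii's theorem. The first formula shows that $\ell$ is holomorphic on $\cU$ and equals $\sum_{n\geq2}\frac1n\tr\{A^n\}$ when $\|A\|_{\I_2}<1$. Its real part is unbounded as an eigenvalue approaches $1$, but its imaginary part is not.

\begin{lemma}\label{argument}
Let $\omega(x)=x^2/(1+x)$. For every $A\in\cU$,
\[
|\im\ell(A)|\lesssim\sum_j\omega(\sigma_j(A))\leq\|A\|_{\I_2}^2 .
\]
\end{lemma}

\begin{proof}
The quantity $|\im[\log(1-\mu)+\mu]|$ is $O(|\mu|^2)$ for $|\mu|\leq\frac12$, and it never exceeds $\pi+|\mu|$. So it is $O(\omega(|\mu|))$. Since $\omega$ is increasing and convex with $\omega(0)=0$, Weyl's inequality gives $\sum\omega(|\mu_j|)\leq\sum\omega(\sigma_j(A))$.
\end{proof}

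Let $q\in L^2$ be real. For $\zeta\in\bbC\setminus(-\infty,0]$, define $A(\zeta;q)$ as in \eqref{series}, with the principal square root. For any $k\geq1$,
\begin{equation}\label{compare}
A(\zeta;q)=mA(k;q)m,\qquad m=(D+k)^{1/2}(D+\zeta)^{-1/2}.
\end{equation}
Hence $A(\zeta;q)\in\I_2$ is holomorphic in $\zeta$ and continuous in $q\in L^2$. Note that $\|m\|^2\leq\sqrt2$ if $\zeta=a-i\kappa$ with $a\geq0$, $\kappa\geq1$, and $k\leq a+\kappa$.

If $\zeta\notin\bbR$, then $A(\zeta;q)$ has no nonzero real eigenvalue. To see this, suppose $A(\zeta;q)g=\mu g$ with $\mu\in\bbR\setminus\{0\}$. Then $f=(D+\zeta)^{-1/2}g\in H^{1/2}$ satisfies
\[
\int q|f|^2\,dx=\mu\big(\|D^{1/2}f\|_{L^2}^2+\zeta\|f\|_{L^2}^2\big),
\]
and taking imaginary parts gives $f=0$. The same applies to $A_M(\zeta;q)$. We define
\[
\alpha(\zeta;q)=\ell(A(\zeta;q)),\qquad\alpha_M(\zeta;q)=\ell(A_M(\zeta;q))
\]
whenever the operators lie in $\cU$, and in particular for all nonreal $\zeta$. This gives meaning to \eqref{Theta}.

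The upper bound in \eqref{sandwich} now follows from Lemma \ref{argument}, \eqref{compare}, and \eqref{HS}. Since $A_M\to A$ in $\I_2$, we have $\alpha_M\to\alpha$. Dominated convergence then shows that
\begin{equation}\label{limit}
\kappa\Theta_\kappa(q)=\lim_{M\to\infty}\int_0^\kappa\im\alpha_M(a-i\kappa;q)\,da,
\end{equation}
and likewise that $\Theta_\kappa$ is continuous on $L^2$.

\begin{theorem}\label{conserved}
Let $q$ be a smooth solution on the line or the circle, and let $\kappa\geq1$. Then $\Theta_\kappa(q(t))$ is independent of $t$. Moreover, there is an absolute $\eps_0>0$ such that
\begin{equation}\label{small}
W_\kappa(q(0))\leq\eps_0\quad\Longrightarrow\quad\sup_tW_\kappa(q(t))\lesssim W_\kappa(q(0)).
\end{equation}
\end{theorem}

\begin{proof}
We first remove the mean zero hypothesis from Lemma \ref{talbut}. If $q$ is periodic with mean $\mu$ and $k$ is large, then
\[
\alpha_M(k;q)=-\log\frac{\det(D_M+k-V_M)}{\det(D_M+k)}-\mu\tr\{(D_M+k)^{-1}\}.
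\]
It follows that $\alpha_M(k;q)=\alpha_M(k-\mu;q-\mu)+\alpha_M(k;\mu)$, and the same identity holds for $\alpha$. Now $q(t,x-2\mu t)-\mu$ is a solution of mean zero, and $\alpha$ is invariant under translations. So $\alpha(k;q(t))$ is conserved for all large $k$.

For large $k_0$, the function $\alpha(\zeta;q(t))-\alpha(\zeta;q(0))$ is therefore holomorphic on $\bbC\setminus(-\infty,k_0]$ and zero on $(k_0,\infty)$. It vanishes identically, which proves the first claim.

The second claim is the bootstrap of \cite[Corollary 2.3]{T}. On a time interval containing $0$ where $\|A(\kappa;q(t))\|_{\I_2}<\frac13$, we may let $\zeta\to\kappa$ to see that $\alpha(\kappa;q(t))$ is constant. There \eqref{series} gives $\frac13\|A\|_{\I_2}^2\leq\alpha\leq\frac23\|A\|_{\I_2}^2$, so $\|A\|_{\I_2}^2$ at most doubles. Continuity in $t$ and \eqref{HS} yield \eqref{small}.
\end{proof}

We turn to the lower bound. Fix $\kappa\in\bbD$ and let
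\[
\Phi(\lambda)=\int_0^\lambda\arctan(y/\kappa)\,dy\sim\frac{\lambda^2}{\kappa+|\lambda|},\qquad\text{so that}\qquad\Phi''(\lambda)=\frac{\kappa}{\kappa^2+\lambda^2}=\im\frac1{\lambda-i\kappa}.
\]
For self-adjoint operators $X$ and $V$, with $X$ bounded and $V$ trace class, put
\[
\cB(X,V)=\tr\{\Phi(X-V)-\Phi(X)+\Phi'(X)V\}.
\]

\begin{lemma}\label{convexity}
The quantity $\cB(X,V)$ is well defined and nonnegative, and
\begin{equation}\label{first-order}
\cB(X,V)=\int_0^1\tr\big\{[\Phi'(X)-\Phi'(X-\tau V)]V\big\}\,d\tau .
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] If $P$ is an orthogonal projection commuting with $X$, then $\cB(X,V)\geq\cB(X,PVP+P^\perp VP^\perp)$.
\item[(ii)] If $\|X\|\leq\kappa$, then $\cB(X,V)\geq\frac13\tr\Phi(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_\tau=X-\tau V$. Since $\Phi$ is holomorphic near $\bbR$, Cauchy's formula and the resolvent identity show that $\tau\mapsto\Phi(X_\tau)-\Phi(X)$ is smooth in trace norm. The derivative of its trace is $-\tr\{\Phi'(X_\tau)V\}$, which gives \eqref{first-order}. The second derivative is
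\[
\frac1{2\pi i}\oint\Phi'(z)\tr\big\{[(z-X_\tau)^{-1}V]^2\big\}\,dz .
\]
Left and right multiplication by $X_\tau$ are commuting self-adjoint operators on $\I_2$. Their joint spectral measure in the vector $V$ is a finite positive measure $\rho_\tau$ with
\[
\iint f(\lambda)g(\mu)\,d\rho_\tau=\tr\{f(X_\tau)Vg(X_\tau)V\}.
\]
By Taylor's formula,
\begin{equation}\label{hessian}
\cB(X,V)=\int_0^1(1-\tau)\iint\frac{\Phi'(\lambda)-\Phi'(\mu)}{\lambda-\mu}\,d\rho_\tau(\lambda,\mu)\,d\tau\geq0 .
\end{equation}

For (i), let $V^d=PVP+P^\perp VP^\perp$ and $V^o=V-V^d$. By definition,
\[
\cB(X,V)=\cB(X,V^d)+\cB(X-V^d,V^o)+\tr\big\{[\Phi'(X)-\Phi'(X-V^d)]V^o\big\}.
\]
The second term is nonnegative. The third is zero, as it pairs a block diagonal operator with an off-diagonal one.

For (ii), write $\lambda=\kappa\tan\theta$ and $\mu=\kappa\tan\theta'$ with $|\theta|,|\theta'|<\frac\pi2$. Then
\[
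\frac{\Phi'(\lambda)-\Phi'(\mu)}{\lambda-\mu}=\frac{\theta-\theta'}{\sin(\theta-\theta')}\,\frac{\cos\theta\cos\theta'}{\kappa}\geq\frac{\kappa}{\sqrt{\kappa^2+\lambda^2}\sqrt{\kappa^2+\mu^2}} .
\]
So the double integral in \eqref{hessian} is at least $\kappa\tr\{GVGV\}$, where $G=(\kappa^2+X_\tau^2)^{-1/2}$. We have $X_\tau^2\leq2\kappa^2+2\tau^2V^2$, and $x\mapsto x^{-1/2}$ is operator decreasing. Hence $G\geq G_0:=3^{-1/2}(\kappa^2+\tau^2V^2)^{-1/2}$. As $VGV$ and $VG_0V$ are nonnegative,
\[
\kappa\tr\{GVGV\}\geq\kappa\tr\{G_0VGV\}\geq\kappa\tr\{G_0VG_0V\}=\tfrac13\tr\{V^2\Phi''(\tau V)\}.
\]
It remains to use $\int_0^1(1-\tau)x^2\Phi''(\tau x)\,d\tau=\Phi(x)$.
\end{proof}

\begin{theorem}\label{coercive}
For every real $q\in L^2$ on the line or the circle and every $\kappa\in\bbD$,
\[
\Theta_\kappa(q)\geq\frac1{6\pi}\int\Phi(F_\kappa q)\,dx .
\]
In particular, \eqref{sandwich} holds.
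\end{theorem}

\begin{proof}
By the continuity of $\Theta_\kappa$ and Fatou's lemma, we may assume $q\in L^1\cap L^\infty$. Then $|q|^{1/2}\Pi_M\in\I_2$, so $V_M$ is trace class. For $a\geq0$ let
\[
b_M(a)=\cB(D_M+a,V_M).
\]

We first relate $b_M$ to the determinant. With $\zeta=a-i\kappa$ and $A_M=A_M(\zeta;q)$,
\[
\tr\big\{[(D_M+\zeta-\tau V_M)^{-1}-(D_M+\zeta)^{-1}]V_M\big\}=\tau\tr\{A_M^2(1-\tau A_M)^{-1}\}.
\]
Differentiating \eqref{first-order} in $a$, and using $\Phi''(\lambda+a)=\im(\lambda+\zeta)^{-1}$ and \eqref{ell}, we obtain
\begin{equation}\label{derivative}
b_M'(a)=-\im\alpha_M(a-i\kappa;q).
\end{equation}

Next we show that $b_M(0)$ grows slowly with $M$. As $a\to\infty$, both operators $\Phi'(\cdot)$ in \eqref{first-order} converge in norm to $\frac\pi2$, so $b_M(a)\to0$. By \eqref{derivative}, Lemma \ref{argument}, and \eqref{compare} with $k=a+\kappa$,
\[
b_M(0)\lesssim\int_\kappa^\infty\|A_M(k;q)\|_{\I_2}^2\,dk\lesssim\|q\|_{L^2}^2\int_\kappa^\infty\!\!\int_{0\leq\xi<M}\frac{d\xi\,dk}{(\xi+k)^2}\lesssim\|q\|_{L^2}^2\log(2+M).
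\]
In the second step we applied $2xy\leq x^2+y^2$ to the two resolvent factors in the squared kernel. Since $b_M(0)=o(M)$,
\begin{equation}\label{increments}
\liminf_{M\to\infty}\,[b_{M+\kappa}(0)-b_M(0)]\leq0 .
\end{equation}

Now apply Lemma \ref{convexity}(i) to $(D_{M+\kappa},V_{M+\kappa})$ with $P=\Pi_\kappa$. The block with frequencies in $[0,\kappa)$ is $(D_\kappa,V_\kappa)$. Multiplication by $e^{i\kappa x}$ commutes with $q$, so the block with frequencies in $[\kappa,M+\kappa)$ is unitarily equivalent to $(D_M+\kappa,V_M)$. Therefore $b_{M+\kappa}(0)\geq b_\kappa(0)+b_M(\kappa)$. By \eqref{derivative}, this says
\[
b_\kappa(0)\leq[b_{M+\kappa}(0)-b_M(0)]+\int_0^\kappa\im\alpha_M(a-i\kappa;q)\,da .
\]
Using \eqref{increments}, \eqref{limit}, and Lemma \ref{convexity}(ii), we conclude that
\begin{equation}\label{toeplitz}
\kappa\Theta_\kappa(q)\geq b_\kappa(0)\geq\tfrac13\tr\Phi(V_\kappa).
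\end{equation}

The last step is Berezin's inequality. Let $K(x-y)$ be the integral kernel of $\Pi_\kappa$. In both geometries $\|K\|_{L^2}^2=\kappa/2\pi$. The unit vectors $e_y=K(\cdot-y)/\|K\|_{L^2}$ satisfy
\[
\Pi_\kappa=\frac\kappa{2\pi}\int\langle e_y,\cdot\rangle e_y\,dy,\qquad\langle e_y,V_\kappa e_y\rangle=\int q|e_y|^2\,dx=F_\kappa q(y).
\]
Jensen's inequality for the spectral measure of $e_y$ now gives
\[
\tr\Phi(V_\kappa)=\frac\kappa{2\pi}\int\langle e_y,\Phi(V_\kappa)e_y\rangle\,dy\geq\frac\kappa{2\pi}\int\Phi(F_\kappa q(y))\,dy .
\]
Together with \eqref{toeplitz}, this proves the theorem.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{splitting}
For real $q\in L^2$ and $\kappa\in\bbD$, there are functions $g_\kappa$ and $h_\kappa$ with
\[
\hat q=\hat g_\kappa+\hat h_\kappa\ \text{ on }\{|\xi|\leq\kappa/2\},\qquad\|g_\kappa\|_{L^2}^2\lesssim\kappa\Theta_\kappa(q),\qquad\|h_\kappa\|_{L^1}\lesssim\Theta_\kappa(q).
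\]
Consequently, for every smooth solution and all $N,\kappa\in\bbD$ with $N\leq\kappa$,
\begin{equation}\label{two-scales}
\sup_t\|\hat q(t)\|_{L^2(|\xi|\leq N/2)}\lesssim\kappa^{1/2}W_\kappa(q(0))^{1/2}+N^{1/2}W_\kappa(q(0)).
\end{equation}
\end{corollary}

\begin{proof}
Fix an even, compactly supported Lipschitz function $j$ equal to $(1-|\xi|)^{-1}$ on $[-\frac12,\frac12]$. Since $j\in H^1(\bbR)$, we have $\check j\in L^1(\bbR)$. So $j(D/\kappa)$ is bounded on $L^1$ and $L^2$ uniformly in $\kappa$, in either geometry. Take
\[
g_\kappa=j(D/\kappa)\big[\one_{\{|F_\kappa q|\leq\kappa\}}F_\kappa q\big],\qquad h_\kappa=j(D/\kappa)\big[\one_{\{|F_\kappa q|>\kappa\}}F_\kappa q\big]
\]
and apply \eqref{sandwich}. For \eqref{two-scales}, use $\|\hat h_\kappa\|_{L^\infty}\leq\|h_\kappa\|_{L^1}$ and $\Theta_\kappa(q(t))=\Theta_\kappa(q(0))\lesssim W_\kappa(q(0))$.
\end{proof}

\section{Control of Norms}

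The Besov bound follows from \eqref{two-scales} by choosing $\kappa$ separately for each $N$. Only the weakest Besov norm is needed in the nonlinear term.

\begin{theorem}\label{besov}
Let $-\frac12<s<0$ and $1\leq r\leq\infty$. Every solution on the line or the circle satisfies
\[
\sup_t\|q(t)\|_{B^{s,2}_r}\lesssim_s\|q(0)\|_{B^{s,2}_r}+\|q(0)\|_{B^{s,2}_\infty}^{\frac1{1+s}},
\]
and hence \eqref{new}.
\end{theorem}

\begin{proof}
Put $d_N(t)=N^s\|\hat q(t)\|_{L^2(|\xi|\leq N/2)}$ and $c_\kappa=\kappa^{\frac12+s}W_\kappa(q(0))^{1/2}$. Splitting $W_\kappa$ into dyadic pieces gives
\[
c_\kappa\lesssim\sum_{N\geq\kappa}(\kappa/N)^{\frac12+s}\log^{1/2}(2+N/\kappa)\,d_N(0).
\]
So by Young's inequality (compare \cite[Lemma 3.1]{T}),
\begin{equation}\label{young}
\|c_\kappa\|_{\ell^r(\bbD)}\lesssim\|q(0)\|_{B^{s,2}_r},\qquad\beta:=\sup_{\kappa\in\bbD}c_\kappa\lesssim\|q(0)\|_{B^{s,2}_\infty}.
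\end{equation}
In this notation \eqref{two-scales} implies
\[
d_N(t)\lesssim(N/\kappa)^sc_\kappa\big(1+N^{1/2}\beta\kappa^{-1-s}\big).
\]
Let $\kappa$ be the least element of $\bbD$ with $\kappa\geq N$ and $\kappa^{1+s}\geq N^{1/2}\beta$. Either $\kappa=N$ or $\kappa<2(N^{1/2}\beta)^{1/(1+s)}$. In both cases
\[
d_N(t)\lesssim c_N+\beta^{\frac1{1+s}}N^{\frac{s(1+2s)}{2+2s}} .
\]
The power of $N$ is negative, so we may take the $\ell^r$ norm and apply \eqref{young}. The lower bound in \eqref{new} is the upper bound with the times $0$ and $t$ exchanged.
\end{proof}

Summing $\Theta_\kappa$ over scales produces a conserved quantity whose size we can determine from both sides.

\begin{theorem}\label{equivalence}
Let $-\frac12<s<0$. For every real $q\in L^2$ on the line or the circle,
\[
E_s(q):=\sum_{\kappa\in\bbD}\kappa^{1+2s}\Theta_\kappa(q)\sim_s\cN_s(q).
\]
Hence \eqref{modular} holds.
\end{theorem}

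\begin{proof}
Write $p=2+2s\in(1,2)$ and fix $p_0\in(1,p)$.

To bound $E_s$ from above, let $q=u+v$ with $u\in H^s$ and $v\in L^p$. Put $v^\flat=v\one_{\{|v|\leq\kappa\}}$ and $v^\sharp=v-v^\flat$. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{S} states that $\|f(x)g(D)\|_{\I_n}\lesssim\|f\|_{L^n}\|g\|_{L^n}$ for $2\leq n<\infty$; its proof by interpolation also applies on the circle. With H\"older's inequality it gives
\[
\|A(\kappa;v^\sharp)\|_{\I_{p_0}}^{p_0}\leq\big\||v^\sharp|^{1/2}(D+\kappa)^{-1/2}C_+\big\|_{\I_{2p_0}}^{2p_0}\lesssim\kappa^{1-p_0}\|v^\sharp\|_{L^{p_0}}^{p_0}.
\]
We have $\sigma_{2j-1}(A+A')\leq\sigma_j(A)+\sigma_j(A')$, as well as $\omega(x+y)\leq4\omega(x)+4\omega(y)$ and $\omega(x)\leq\min\{x^2,x^{p_0}\}$. Thus Lemma \ref{argument}, \eqref{compare}, and \eqref{HS} yield
\begin{align*}
\Theta_\kappa(q)&\lesssim\|A(\kappa;u+v^\flat)\|_{\I_2}^2+\|A(\kappa;v^\sharp)\|_{\I_{p_0}}^{p_0}\\
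&\lesssim W_\kappa(u)+\kappa^{-1}\int_{|v|\leq\kappa}|v|^2\,dx+\kappa^{1-p_0}\int_{|v|>\kappa}|v|^{p_0}\,dx .
\end{align*}
Multiply by $\kappa^{1+2s}=\kappa^{p-1}$ and sum. The first term contributes $O(\|u\|_{H^s}^2)$, as in \eqref{young}. The other two give geometric series, and contribute $O(\|v\|_{L^p}^p)$ because $p_0<p<2$. So $E_s\lesssim\cN_s$.

For the converse we use a stopping time. Let $(P_N)_{N\in\bbD}$ be a smooth inhomogeneous Littlewood--Paley decomposition, with the symbol of $P_N$ supported in $|\xi|\leq N/2$. Let $\tilde P_N$ be fattened versions with $\tilde P_NP_N=P_N$. Recall that $f\mapsto(\sum|P_Nf|^2)^{1/2}$ is bounded on $L^2$ and of weak type $(1,1)$, and that
\[
\Big\|\sum\tilde P_Nf_N\Big\|_{L^p}\lesssim\Big\|\Big(\sum|f_N|^2\Big)^{1/2}\Big\|_{L^p}.
\]
For $\kappa\in\bbD$ set $S_\kappa=(\sum_{N\leq\kappa}|P_Nq|^2)^{1/2}$. By Corollary \ref{splitting}, $P_Nq=P_Ng_\kappa+P_Nh_\kappa$ for $N\leq\kappa$. Hence
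\[
|\{S_\kappa>\kappa\}|\lesssim\kappa^{-2}\|g_\kappa\|_{L^2}^2+\kappa^{-1}\|h_\kappa\|_{L^1}\lesssim\kappa^{-1}\Theta_\kappa(q).
\]
These sets are empty for large $\kappa$, since $S_\kappa\lesssim\kappa^{1/2}\|q\|_{L^2}$. Let $\varrho(x)$ be the largest $\kappa\in\bbD$ with $S_\kappa(x)>\kappa$, or $0$ if there is none. Then $q=u+v$, where
\[
u=\sum_N\tilde P_N\big(\one_{\{\varrho<N\}}P_Nq\big),\qquad v=\sum_N\tilde P_N\big(\one_{\{\varrho\geq N\}}P_Nq\big).
\]
Where $\varrho>0$, maximality gives $S_\varrho\leq S_{2\varrho}\leq2\varrho$. Therefore
\[
\|v\|_{L^p}^p\lesssim\int\varrho^p\,dx\leq\sum_\kappa\kappa^p|\{S_\kappa>\kappa\}|\lesssim E_s(q).
\]
Where $\varrho<N$, we have $|P_Nq|\leq S_N\leq N$. Considering which of $|P_Ng_N|$ and $|P_Nh_N|$ is larger, we find there that $|P_Nq|^2\leq4|P_Ng_N|^2+2N|P_Nh_N|$. Therefore
\[
\|u\|_{H^s}^2\lesssim\sum_NN^{2s}\big(\|g_N\|_{L^2}^2+N\|h_N\|_{L^1}\big)\lesssim E_s(q).
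\]
So $\cN_s\lesssim E_s$. Finally, $E_s$ is conserved by Theorem \ref{conserved}.
\end{proof}

In the logarithmic scale, \eqref{small} applies only once $\log\kappa\gtrsim R^{2/(\gamma-1)}$, so by itself it leads to an exponentially large bound. We use \eqref{two-scales} below that threshold.

\begin{theorem}\label{log}
For $\gamma>1$, every solution on the line or the circle satisfies \eqref{logbound}.
\end{theorem}

\begin{proof}
Enumerate $\bbD$ as $\kappa_n=2^n\pi$, $n\geq1$. Let $I_1=\{|\xi|\leq\kappa_1/2\}$ and $I_n=\{\kappa_n/4<|\xi|\leq\kappa_n/2\}$ for $n\geq2$. Put $y_n(t)=\kappa_n^{-1}\|\hat q(t)\|_{L^2(I_n)}^2$ and $w_j(t)=W_{\kappa_j}(q(t))$. Then
\[
\|q\|_{X^\gamma}^2\sim\sum_nn^\gamma y_n,\qquad w_j\sim\sum_{n\geq j}(n-j+1)y_n+\sum_{n<j}2^{n-j}y_n .
\]
Because $\gamma>1$, we have $\sum_{j=J}^nj^{\gamma-2}(n-j+1)\sim n^\gamma$ whenever $J\geq1$ and $n\geq2J-1$. It follows that
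\begin{gather}
\sup_jj^{\gamma-1}w_j(0)+\sum_jj^{\gamma-2}w_j(0)\lesssim R^2,\label{log-data}\\
\sum_{n\geq2J-1}n^\gamma y_n(t)\lesssim\sum_{j\geq J}j^{\gamma-2}w_j(t).\label{log-tail}
\end{gather}
Let $J$ be the least positive integer with $J^{\gamma-1}\geq CR^2$, where $C=C(\gamma)$ is so large that $w_j(0)\leq\eps_0$ for $j\geq J$. By \eqref{small} and \eqref{log-data}, the sums in \eqref{log-tail} are $O(R^2)$ for all $t$. If $J=1$ we are done.

Otherwise $J^{\gamma-1}\sim R^2$. Taking $N=\kappa=\kappa_n$ in \eqref{two-scales} gives $y_n(t)\lesssim w_n(0)+w_n(0)^2$. So by \eqref{log-data},
\[
\sum_{n<2J}n^\gamma y_n(t)\lesssim\sum_{n<2J}\big(n^2+R^2n^{3-\gamma}\big)n^{\gamma-2}w_n(0)\lesssim J^2R^2+R^4(1+J^{3-\gamma})\lesssim R^4+R^{\frac{2(\gamma+1)}{\gamma-1}} .\qedhere
\]
\end{proof}

\section{Sharpness of the Bounds}

The bounds \eqref{new} are saturated by a wave packet whose amplitude equals its frequency $N$. Within time $O(1/N)$ it creates a component of size $N$ at unit frequency.

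\begin{theorem}\label{example}
On the line and on the circle, for every large $N\in2\pi\bbN$ there are a smooth solution $q$ and a time $t_N\sim N^{-1}$ such that, for all $-\frac12<s<0$ and $1\leq r\leq\infty$,
\[
\|q(0)\|_{B^{s,2}_r}\sim_sN^{1+s},\qquad\|q(t_N)\|_{B^{s,2}_r}\sim_sN .
\]
Thus both bounds in \eqref{new} are attained. In addition, $\|q(0)\|_{X^\gamma}^2\sim_\gamma N\log^\gamma N$ and $\|q(t_N)\|_{X^\gamma}\gtrsim_\gamma N$, so the exponent in \eqref{logbound} cannot be replaced by one below $2$.
\end{theorem}

\begin{proof}
Fix a real, nonconstant function $\chi$ with compact Fourier support, Schwartz in the case of the line, and let $\varphi=(\chi^2)'$. Take
\[
q(0,x)=N\chi(x)\cos(Nx).
\]
The claims about $q(0)$ are immediate. Also $\|q(t)\|_{B^{s,2}_1}\lesssim\|q(t)\|_{L^2}\sim N$ for all $t$. So it suffices to show that $Y(t)=\int\varphi\,q(t)\,dx$ is $\gtrsim N$ at some time $t_N\sim N^{-1}$.

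Let $Z(t)=\int\varphi'q(t)^2\,dx$. By \eqref{BO}, for large $N$,
\begin{equation}\label{YZ}
Y'=\int(H\varphi'')q\,dx-Z=-Z+O(N),\qquad Y(0)=0,\qquad Z(0)=-\tfrac12N^2\|\varphi\|_{L^2}^2 .
\end{equation}
We claim that $|Z'(t)|\lesssim N^3$ for all $t$.

Put $f=C_+q$. In the periodic case $q$ has mean zero, so in both cases $q=f+\bar f$. The norm $\|L_qf\|_{L^2}$ is conserved. Indeed, its square is the classical conserved quantity
\[
\int\tfrac12(q')^2-\tfrac34q^2Hq'+\tfrac14q^4\,dx,
\]
plus $\frac18\|q\|_{L^2}^4$ on the circle; see \cite[Section 1]{KLV}. Evaluating at $t=0$ gives $\|L_qf\|_{L^2}\lesssim N^2$.

Next, we have the identities
\[
\partial_t(q^2)=-2qHq''+\tfrac43(q^3)',\qquad qHq''=2\big(\re\bar fDf\big)'+2\im(ff''),\qquad q^3=3q|f|^2+2\re f^3 .
\]
Since $Df-qf=L_qf-(1-C_+)(qf)$, they give
\[
Z'=4\re\int\varphi''\bar f\,L_qf-4\re\int\varphi''\bar f\,(1-C_+)(qf)-4\im\int\varphi'ff''-\tfrac83\re\int\varphi''f^3 .
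\]
The first term is $O(N^3)$ by Cauchy--Schwarz. In each of the others, the factors multiplying the derivative of $\varphi$ all have frequencies of the same sign. As $\hat\varphi$ has compact support, each such factor may be truncated to frequencies $O(1)$. By Bernstein's inequality and $\|\widehat{qf}\|_{L^\infty}\lesssim\|q\|_{L^2}^2$, these terms are $O(\|q\|_{L^2}^2+\|q\|_{L^2}^3)$. This proves the claim.

From \eqref{YZ} we now get $Y(t)\geq\frac12\|\varphi\|_{L^2}^2N^2t-CNt-CN^3t^2$ for $t\geq0$. Take $t_N=c/N$ with $c$ small.
\end{proof}

The obstruction at $s=-\frac12$ is different: a small potential of mean zero can have a bound state. A bound state also underlies the periodic counterexample in \cite{GKT}. On the line, it eventually emerges as a soliton.

To make this precise we quote \cite{GGM} (Theorem 1.1 there, together with the identification of the parameters in its section 2), reversing time to match \eqref{BO}. For real Schwartz data, $L_{q(0)}$ has essential spectrum $[0,\infty)$ and finitely many negative eigenvalues $\lambda_j$, all simple \cite{W}. There are $x_j\in\bbR$ and $q_\infty\in H^1$ such that, with $c_j=2|\lambda_j|$,
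\[
q(t,x)-\sum_j\frac{2c_j}{1+c_j^2(x-x_j+c_jt)^2}-e^{-tH\partial_x^2}q_\infty\longrightarrow0\quad\text{in $H^1$ as }t\to\infty .
\]
Let $w\geq0$ be bounded. In $\int w|\hat q(t)|^2\,d\xi$, the cross terms between these pieces tend to zero by the Riemann--Lebesgue lemma. Computing the Fourier transform of each soliton, we obtain
\begin{equation}\label{solitons}
\liminf_{t\to\infty}\int w(\xi)|\hat q(t,\xi)|^2\,d\xi\geq2\pi\sum_j\int w(\xi)e^{-|\xi|/|\lambda_j|}\,d\xi .
\end{equation}

\begin{theorem}\label{endpoint}
Consider \eqref{BO} on the line.
\begin{enumerate}
\item[(i)] For $\gamma\geq0$ and $\Lambda\geq1$, there is a solution with Schwartz data such that
\[
\|q(0)\|_{X^\gamma}^2\sim_\gamma\Lambda^{\gamma-1},\qquad\sup_t\|q(t)\|_{X^\gamma}^2\gtrsim_\gamma\Lambda^{\gamma+1}.
\]
So for $\gamma>1$ the exponent in \eqref{logbound} cannot be replaced by one below $\frac{\gamma+1}{\gamma-1}$, and for $\gamma\leq1$ the orbits of a bounded set need not form a bounded set.
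\item[(ii)] For every $\eps>0$, there are a solution with Schwartz data and a time $0<t<\eps$ such that
\[
\|q(0)\|_{B^{-1/2,2}_1}<\eps,\qquad\|q(t)\|_{B^{-1/2,2}_\infty}>\eps^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\psi$ with $\hat\psi$ smooth, even, nonnegative, supported in $1\leq|\xi|\leq5$, and equal to $\sqrt{2\pi}$ on $[2,4]$. Let
\[
\psi_\Lambda=4\Lambda^{-1/2}\psi,\qquad\hat f(\xi)=\frac1{\Lambda\xi}\one_{[e^{-\Lambda},1]}(\xi)+\Lambda^{-1/2}\one_{[3,4]}(\xi).
\]
Then $\langle f,(D+e^{-\Lambda})f\rangle\leq\frac2\Lambda+\frac5\Lambda$. On the other hand,
\[
\int\psi_\Lambda|f|^2\,dx=\frac1{\sqrt{2\pi}}\iint\hat\psi_\Lambda(\xi-\eta)\hat f(\xi)\hat f(\eta)\,d\xi\,d\eta\geq\frac8\Lambda,
\]
where we kept only the interaction between the two pieces of $\hat f$. So $L_{\psi_\Lambda}$ has an eigenvalue below $-e^{-\Lambda}$.

For (i), take $q(0,x)=\nu\psi_\Lambda(\nu x)$ with $\nu=e^{2\Lambda}$. Then $\|q(0)\|_{X^\gamma}^2\sim\Lambda^{\gamma-1}$, and by scaling $L_{q(0)}$ has an eigenvalue below $-e^\Lambda$. By \eqref{solitons},
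\[
\sup_t\|q(t)\|_{X^\gamma}^2\gtrsim\int_0^{e^\Lambda}\frac{\log^\gamma(2+\xi)}{1+\xi}\,d\xi\gtrsim\Lambda^{\gamma+1}.
\]

For (ii), let $n$ be a large integer, let $\Lambda=n^4$, and take $q(0)=\sum_{j=1}^n\psi_\Lambda(\cdot-jy)$. Then $\hat q(0)$ is $O(1/n)$ and is supported in $1\leq|\xi|\leq5$. As $y\to\infty$, the matrix with entries $\langle f(\cdot-jy),L_{q(0)}f(\cdot-ky)\rangle$ tends to a negative multiple of the identity. So for large $y$ the operator $L_{q(0)}$ has at least $n$ negative eigenvalues. Let $\eta=\min_j|\lambda_j|$. By \eqref{solitons}, there is $T>0$ with $\|\hat q(T)\|_{L^2(|\xi|\leq\eta)}^2\gtrsim n\eta$.

Now rescale by \eqref{scaling} with $\nu=N/2\eta$, where $N\in\bbD$ is so large that $\nu\geq1$ and $T/\nu^2<\eps$. The new solution $q_\nu$ satisfies
\[
\|q_\nu(0)\|_{B^{-1/2,2}_1}\lesssim n^{-1},\qquad\|q_\nu(T/\nu^2)\|_{B^{-1/2,2}_\infty}\geq N^{-1/2}\|\hat q_\nu(T/\nu^2)\|_{L^2(|\xi|\leq N/2)}\gtrsim n^{1/2}.
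\]
Taking $n$ large completes the proof.
\end{proof}

\end{document}
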